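# Robust Learning among Competing Bidders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bidding algorithms reveal their users' values as they adjust to one another, and the platform can use what it learns. We study agents with fixed private values who observe only their own allocations and payments, and a principal who observes all actions and may change her mechanism in every period. We first show that algorithms that learn an equilibrium of every auction cannot protect rents: one fixed auction takes almost the entire surplus from them. We then construct an algorithm that needs no knowledge of the auction format, the number of rivals, or the prior. It is rate-optimal in stationary environments. When all agents use it, they reach equilibrium in first-price, second-price, and VCG position auctions, and approximate equilibrium in generalized second-price auctions. Yet no adaptive principal earns more than Myerson's revenue in the long run, for any independent prior and supply constraint. In single-item and position markets, every agent keeps his Myerson rent at every value profile. Finally, we characterize the deterministic strategy-proof auctions with threshold payments that can be learned safely. They are exactly the ascending ones, and our algorithm learns all of them.

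## 1 Introduction

An advertiser that hands its bidding to an algorithm rarely bids alone. Its rivals use algorithms too, and each must find profitable bids while the others are doing the same. The platform watches the whole process. Because an advertiser's value per click is persistent, what the platform infers from today's bids can be used to set tomorrow's prices.

Okumura (2025) shows how a single agent can defend himself. His algorithms record the platform's terms before acting on private information, and withdraw if those terms change. They learn optimally against a stationary platform and preserve the rent of the optimal static mechanism. He leaves markets with several learners open, and the defense does not carry over to them. In a market, a bidder's terms are supposed to change, because they depend on his rivals' values. The bidders cannot all wait for their terms to settle before acting. Nor can a bidder who sees his price rise distinguish a real competitor from a platform that has guessed his value. Can competing algorithms discover prices without giving up their information rents?

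We show that they can in the standard auction formats, and we identify where this becomes impossible.

Some restriction on the format is necessary. With two or more agents, there is a fixed auction whose only coarse correlated equilibrium gives the principal almost the full surplus (Theorem 1). She needs neither a prior nor the ability to adapt, because each agent learns a rival's value on her behalf.

Our main result is an algorithm, *Guarded Ascent*, that combines equilibrium learning with rent protection (Theorem 2). An agent bids at random above a floor. He raises the floor only when the terms available there no longer depend on which of their remaining bids his rivals submit. Before revealing whether his value exceeds a given level, he fixes a quantity for which he will never pay more than that level per unit. These commitments add up to a tariff, which he enforces by the threat of exit.

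The principal remains free to invent competitors, to choose the order in which agents reveal information, and to promise more than she can supply and then ration. The induced outcome need not be incentive compatible, so the revelation principle does not bound her revenue. We prove an inequality showing that none of this raises revenue above Myerson's optimum. The same inequality shows that she can approach the optimum only by leaving each agent his Myerson rent.

We then prove a converse (Theorem 3). If a threshold auction is not ascending, then no fixed mechanism played by rent-protecting algorithms can even approximate its outcomes. This holds for arbitrary randomized algorithms, including ones designed for that auction. One example is the efficient auction between a banner advertiser and two smaller advertisers.

**Related literature.** Braverman et al. (2018) and Cai et al. (2023) study sellers who exploit learning buyers. Braverman et al. (2018), Kumar, Schneider, and Sivan (2024), and Zhao (2026) give algorithms that hold the seller to Myerson's revenue when values are redrawn in each period. Collina et al. (2026) construct jointly non-manipulable algorithms for learners who know one another's payoffs. None of these guarantees protects a persistent private value. With such a value, every no-external-regret algorithm permits full extraction (Okumura 2025, Theorem 1). We take the rent criterion, value-independent exploration, and the exit threat from Okumura.

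The fear that bids will be used against bidders goes back at least to Rothkopf, Teisberg, and Kahn (1990). Ascending formats are a known remedy in one-shot settings (Li 2017; Milgrom and Segal 2020; Haupt and Hitzig 2021). The closest antecedent of our revenue bound is the credibility of the optimal single-item ascending auction (Akbarpour and Li 2020). Lovén et al. (2026) study credible clinching auctions with a broadcast channel. Our bound allows fractional quantities, general supply constraints, and rationing, and no protocol is announced or broadcast.

Our quotas resemble the clinched quantities of Ausubel (2004), and our stopping rule follows the generalized English auction of Edelman, Ostrovsky, and Schwarz (2007). Nisan et al. (2011) connect ascending auctions to best-response dynamics under a fixed mechanism. The auction in Theorem 1 uses cross-reporting, as in Abreu and Matsushima (1992). The proof of Theorem 3 adapts the frontier method from secure computation (Maji, Prabhakaran, and Rosulek 2009).

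**Roadmap.** Section 2 sets out the model, and Section 3 shows the limits of equilibrium learning. Section 4 defines the rent benchmark. Section 5 presents the algorithm, and Section 6 characterizes what can be learned safely. Section 7 concludes. The appendix contains the proofs.

## 2 Model

### 2.1 Repeated interaction and learning algorithms

A principal interacts with $n\ge1$ agents for $T$ periods. Agent $i$ has a fixed private value
$$\theta_i\in\Theta=\{v_1<\dots<v_m\}\subset(0,p_{\max}],\qquad m\ge2.$$
The finite action set $\mathcal A$ contains an opt-out action and the elements of $\Theta$, which we call *bids*. We write $b^+$ for the bid just above $b$.

An *outcome* for an agent is a pair $o=(x,p)$ of allocation and payment. Its payoff at value $v$ is $u_v(o)=vx-p$. We write $\mathbf 0=(0,0)$ and measure distances in the maximum norm.

Feasible allocations form a nonempty, compact, convex, downward-closed set $\mathcal X\subseteq[0,1]^n$. In a *position market* there are weights $1\ge\alpha_1\ge\dots\ge\alpha_n\ge0$, and $\mathcal X$ consists of the vectors dominated by a mixture of permutations of $\alpha$. This includes markets for one item and for identical units with unit demand.

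A *mechanism* maps each action profile to an element of $\mathcal X\times[0,p_{\max}]^n$ and gives $\mathbf 0$ to agents who opt out. In each period the principal chooses a mechanism and the agents simultaneously choose actions. The principal observes all actions. Each agent observes only his own action and outcome.

An *algorithm* maps $(\theta_i,T)$ to a behavioral strategy, to which the agent is committed. Agents randomize privately and independently, and have no other means of communication.

### 2.2 Stationary and adaptive principals

A stationary principal draws mechanisms independently from a fixed distribution $\mu$, which we call an *auction*. Let $o_i(a)=(x_i(a),p_i(a))$ be agent $i$'s mean outcome at action profile $a$. The auction is *strategy-proof* if, against every profile of rival bids, bidding $\theta_i$ is optimal among all actions.

An adaptive principal knows the algorithms and may use any strategy. Her prior $\pi=\prod_i\pi_i$ has full support and is unknown to the agents. Let $V_T(\pi)$ be the supremum of her expected time-average revenue. A sequence of strategies is *asymptotically optimal* if its revenue is $V_T(\pi)-o(1)$. Let $\bar u_{i,T}(\theta)$ be agent $i$'s expected time-average payoff at the value profile $\theta$. All limits hold $n$, $\Theta$, and $\mathcal A$ fixed.

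### 2.3 Learning criteria

An algorithm is *rate-optimal* if, when $n=1$, its expected time-average payoff falls short of that of the best action by $\tilde O(T^{-1/2})$, uniformly over values and auctions. This also covers an agent whose rivals play fixed mixed actions.

When several agents learn, we say that they *settle on* an action profile if the fraction of periods in which it is played tends to one in probability.

## 3 Limits of equilibrium learning

Algorithms that protect a lone agent can fail in the simplest market.

**Example 1.** Two agents with values above $v_1$ use Okumura's Guarded Uniform Exploration in a fixed second-price auction. They explore actions in the same order, and ties favor agent 1. Agent 1 concludes that every bid wins at that bid, so he selects $v_1$. Agent 2 concludes that no bid wins. Afterwards agent 2 either keeps losing, or starts winning and exits because his terms have changed. His payoff tends to zero, although bidding $v_2$ would earn at least $\theta_2-v_1$.

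One might therefore ask for algorithms whose external regret vanishes whenever they play a fixed auction together. Equivalently, their expected empirical play should approach the set of coarse correlated equilibria. This asks too much.

**Theorem 1 (Full extraction by a fixed auction).** *Let $n\ge2$, $|\mathcal A|>m^2$, and $\varepsilon>0$. There is a single-item auction that has, at every $\theta$, a unique coarse correlated equilibrium, with revenue at least $(1-\varepsilon)\max_i\theta_i$.*

The construction is a second-price auction in which each agent also guesses a neighbor's bid. A correct guess earns a small reward, and the guess becomes the neighbor's reserve price.

## 4 Protecting information rents

### 4.1 The static auction benchmark

Let $\operatorname{Rev}^*(\pi)$ be the largest revenue of a one-shot mechanism that is Bayesian incentive compatible and interim individually rational. We use the finite-type form of Myerson's theory (Myerson 1981; Elkind 2007).

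Take the least concave majorant of the origin and the points $(\Pr(\theta_i\ge v_j),\,v_j\Pr(\theta_i\ge v_j))$. The *ironed virtual value* $\varphi_i(v_k)$ is its slope between $\Pr(\theta_i>v_k)$ and $\Pr(\theta_i\ge v_k)$. By construction, $\varphi_i$ is nondecreasing and
$$\mathbb E[\varphi_i(\theta_i)\mid\theta_i\ge v_k]\ge v_k.\tag{1}$$

Write $\varphi(\theta)=(\varphi_i(\theta_i))_i$. An incentive compatible, individually rational mechanism with allocation rule $y$ earns at most $\mathbb E[\varphi(\theta)\cdot y(\theta)]$. Conversely, let $y(\theta)$ maximize $\varphi(\theta)\cdot y$ over $\mathcal X$, with ties broken as a function of $\varphi(\theta)$. Choose payments that leave an agent with value $v_k$ the payoff $\sum_{j<k}(v_{j+1}-v_j)\,y_i(v_j,\theta_{-i})$. This mechanism is strategy-proof and attains the bound. Hence
$$\operatorname{Rev}^*(\pi)=\mathbb E\max_{y\in\mathcal X}\varphi(\theta)\cdot y.\tag{2}$$

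Let $\underline y_i(\theta)$ be the smallest $i$th coordinate among the maximizers in (2). It is nondecreasing in $\theta_i$. For $\theta_i=v_k$, agent $i$'s *Myerson rent* is
$$u_i^*(\theta,\pi)=\sum_{j<k}(v_{j+1}-v_j)\,\underline y_i(v_j,\theta_{-i}).$$
This is his lowest payoff at $\theta$ across optimal strategy-proof auctions. With one agent and $\mathcal X=[0,1]$, it is Okumura's static screening rent.

### 4.2 No dynamic rent extraction

**Definition 1.** A profile of algorithms *respects the revenue ceiling* if $\limsup_TV_T(\pi)\le\operatorname{Rev}^*(\pi)$ for every $\pi$. It satisfies *no dynamic rent extraction* if, for every $\pi$ and every asymptotically optimal sequence of strategies,
$$\liminf_{T\to\infty}\bar u_{i,T}(\theta)\ge u_i^*(\theta,\pi)\qquad\text{for all }i\text{ and }\theta.\tag{3}$$

## 5 A robust learning algorithm

### 5.1 Ascending auctions

A *state* is a product $S=\prod_iS_i$, where each $S_i$ is either one bid or all bids from some bid upward. Call $\min S_i$ agent $i$'s *floor*, and let
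$$O_i(b,S)=\{o_i(b,b_{-i}):b_{-i}\in S_{-i}\}.$$
Agent $i$ is *ready* if $|S_i|\ge2$ and at least one of the following holds:

- **(R1)** The set $O_i(\min S_i,S)$ is a single point.
- **(R2)** The set $\bigcup_{b\in S_i}O_i(b,S)$ contains at most one outcome with positive allocation.

Thus either he knows the outcome of his lowest bid, or he knows the terms on which he would be served. A *move* replaces the set $S_i$ of a ready agent by $\{\min S_i\}$ or by $S_i\setminus\{\min S_i\}$.

**Definition 2.** An auction is *ascending* if every state reachable from $\Theta^n$ by moves either is a single profile or has a ready agent.

Call an auction *ranked* if agents are ordered by scores that are nondecreasing in their own bids, with ties broken by a fixed priority, and an agent's mean outcome is unchanged when rivals ranked above him change their bids and stay above him.

**Proposition 1.** *Every ranked auction is ascending.*

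Second-price and VCG position auctions are ranked, even with random reserve prices or random supply. So are the optimal auctions of Section 4.1 in position markets, when ties follow a fixed priority.

We also consider two ranked formats that are not strategy-proof. In both, $n\ge2$, $\alpha_1>\alpha_n$, and there is a reserve $r\in[0,v_{m-1}]$. The $t$th highest bid that meets the reserve receives $\alpha_t$, and all other actions yield $\mathbf 0$.

- In a *pay-as-bid auction*, the weights are zero or one and winners pay their bids. The first-price auction is the one-unit case.
- In a *generalized second-price auction* (GSP), the positive weights are distinct, and the price per unit is the larger of $r$ and the next bid.

Let $\delta=\max_k(v_k-v_{k-1})$ be the mesh of the grid, with $v_0=0$. For GSP, let $\gamma$ be the smallest gap between positive weights, with $\gamma=1$ if only one weight is positive.

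### 5.2 Guarded Ascent

Let $\ell=\lceil\log T\rceil$ and $\eta=\ell^{-1/2}$, and take $T$ large. Time is divided into *blocks* of $\lceil\sqrt T\rceil$ periods and *epochs* of $\ell^2$ blocks. The algorithm uses two operations.

To *probe* a set of actions for an epoch, the agent draws an action uniformly from the set in each block and plays it throughout that block. Let $\hat O(a)$ be the set of block-average outcomes obtained with action $a$ in this epoch. The probe is *complete* if every action in the set was drawn.

To *release $v_k$ with quota $z$*, the algorithm sets $Z^k=\max\{Z^{k-1},z\}$, where $Z^0=0$, and then checks whether $\theta_i=v_k$. Values are released in increasing order until the agent's own value is found. These checks are the algorithm's only access to $\theta_i$. When it finds $\theta_i=v_k$, it forms the *tariff*
$$f(y)=\sum_{j=1}^kv_j\,\bigl(y\wedge Z^j-y\wedge Z^{j-1}\bigr),\tag{4}$$
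where $\wedge$ denotes the minimum. The tariff prices the units between $Z^{j-1}$ and $Z^j$ at $v_j$, and the units beyond $Z^k$ at zero.

**Phase 1: detecting competition.** Probe $\mathcal A$ for one epoch. If the probe is complete and every $\hat O(a)$ has diameter at most $\eta$, go to Phase 2a. Otherwise go to Phase 2b.

**Phase 2a: learning alone.** Let $\hat o(a)$ be the first element recorded in $\hat O(a)$. Let $D_k$ be the set of actions that maximize $u_{v_k}(\hat o(a))$ to within $\eta$. Release the values $v_k$ in turn, with quota equal to the largest allocation among the $\hat o(a)$, $a\in D_k$.

On finding $\theta_i=v_k$, run successive elimination on $D_k$ for the remaining periods. In each round, play every surviving action once and record its payoff. If the bid $\theta_i$ survives, play it $\ell$ more times without recording. After round $s$, eliminate the actions whose mean recorded payoff is more than $2\rho_s$ below that of the best survivor, where $\rho_s=(v_m+p_{\max})\sqrt{2\ell/s}$.

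**Phase 2b: ascent.** Start with floor $\beta=v_1$. In each epoch, proceed as follows.

1. Probe the bids $b\ge\beta$.
2. Test for readiness. The test passes if the probe is complete and either $\hat O(\beta)$ has diameter at most $\eta$, or the epoch's block averages with allocation above $\eta$ are all within $\eta$ of one another. If it fails, go to the next epoch.
3. Let $w_v(b)=\min_{o\in\hat O(b)}u_v(o)$. Say that a value $v$ *continues* if
$$v\ge\beta^+\quad\text{and}\quad w_v(\beta^+)\ge w_v(\beta)-\eta.$$
While the lowest unreleased value does not continue, release it with quota equal to the largest allocation in $\hat O(\beta)$. If the agent's value is found, bid $\beta$ from now on.
4. Otherwise raise the floor to $\beta^+$. If the new floor is $v_m$, release $v_m$ with quota $1$ and bid $v_m$ from now on.

If the agent's value has not been found after $\ell$ such epochs, release values with quota $0$ until it is, and opt out permanently.

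**The guard.** Every complete block after the first $\ell+1$ epochs is *guarded*. At the end of such a block, with average outcome $(y,p)$, the agent checks that
$$p\le f(y)+\sqrt\eta.\tag{5}$$
If (5) fails, he opts out permanently.

### 5.3 Learning and rent-protection guarantees

**Theorem 2 (Robust learning in markets).** *Guarded Ascent has the following properties.*

1. *It is rate-optimal, with regret $O(T^{-1/2}\log^2T)$.*
2. *When all agents use it, at every $\theta$ they settle on truthful bids in every strategy-proof ascending auction, on a pure Nash equilibrium in every pay-as-bid auction, and on a pure $3n\delta/\gamma$-equilibrium in every GSP auction.*
3. *When all agents use it, it respects the revenue ceiling for every $n$ and $\mathcal X$. Moreover, (3) holds along every sequence of strategies whose revenue tends to $\operatorname{Rev}^*(\pi)$.*
4. *In every position market in which all agents use it, $V_T(\pi)\to\operatorname{Rev}^*(\pi)$ and no dynamic rent extraction holds.*

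The rent guarantee in part 4 is exact. The optimal auction that breaks ties against agent $i$ is asymptotically optimal for the principal, and it leaves him exactly $u_i^*(\theta,\pi)$.

We outline the proof of part 3. The algorithm reduces any strategy of the principal to an adaptive sequence of questions "is $\theta_i=v_k$?", each preceded by a quota. After hearing all the answers, she picks an allocation and collects at most the tariffs. We compare her with a hypothetical seller who is paid the virtual value of every unit, and we replace virtual values by tariff prices one question at a time.

At the question about $v_k$, the units between $Z^{k-1}$ and $Z^k$ are repriced from $\varphi_i(\theta_i)$ to $v_k$. By (1), this does not raise their average price. It can help only if those units go disproportionately to low values. But the hypothetical seller would then gain at least as much by rearranging the allocation in favor of high values. Hence no step raises the maximal revenue. A quantitative version of this argument forces near-optimal strategies to allocate as Myerson's auction does. The quotas that serve low values then guarantee the rents of high values.

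## 6 Optimality of the algorithm

A *threshold auction* is a deterministic auction in which, at each bid profile, agent $i$ faces a price $t_i(b_{-i})\in\Theta\cup\{\infty\}$. He receives one unit at that price if $b_i\ge t_i(b_{-i})$. He receives $\mathbf 0$ if he bids less or does not bid. Every deterministic monotone allocation rule, with its highest incentive compatible and individually rational payments, has this form.

Call an algorithm *safe* if it respects the revenue ceiling when $n=1$ and $\mathcal X=[0,1]$. This is a weak requirement. It ignores rivals, and it is implied by single-agent no dynamic rent extraction (Okumura 2025, Proposition 5).

**Theorem 3 (What can be learned safely).** *There is $\varepsilon_0>0$, depending only on $n$ and $\Theta$, such that the following are equivalent for every threshold auction $M$.*

1. *$M$ is ascending.*
2. *Agents who use Guarded Ascent in $M$ settle on truthful bids at every $\theta$.*
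3. *There are an auction $\mu$ and safe algorithms $\mathcal L_1,\dots,\mathcal L_n$ such that, at every $\theta$, with probability tending to one, the time-average outcome under $\mu$ is within $\varepsilon_0$ of the truthful outcome of $M$.*

Statement 3 allows both the mechanism and the algorithms to be designed for $M$. Within this class of auctions, therefore, Guarded Ascent learns everything that any safe algorithms can learn.

The reason is that an auction that is not ascending has a state in which no one can act on his value without risk. Someone must nevertheless be the first to reveal a noticeable amount. A principal facing that agent alone can simulate his rivals until he does so. The simulated rivals have revealed little, so she can still change their values, and with them his price.

**Example 2.** Let $\Theta=\{1,\dots,m\}$ with $m\ge4$. A page shows either agent 3's banner or the smaller ads of agents 1 and 2. The efficient threshold auction shows the banner if $b_3>b_1+b_2$. Bids 1 and 2 always lose for agent 3, so the state $\Theta\times\Theta\times\{3,\dots,m\}$ is reachable. In that state each agent's floor may win or lose, and his price has at least two possible finite values. No one is ready, so safe algorithms cannot approximate this auction's outcomes under any fixed mechanism.

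## 7 Conclusion

Competing algorithms can reach equilibrium in the standard auctions while conceding no more to an adaptive platform than to one that runs a single optimal auction. Among threshold auctions, this is possible exactly when prices can be discovered in ascending order.

The results have limits. The revenue bound uses independent values, and the algorithm uses a common starting date and a known horizon. The guard's tolerance vanishes only logarithmically, and convergence among several learners is proved for each fixed auction rather than uniformly. Outside position markets, we establish (3) only for strategies that approach the revenue ceiling. Extending Theorem 3 to randomized auctions remains open.

# Appendix

## A Full extraction (Theorem 1)

Label $m^2$ actions other than opt-out as pairs $(b_i,g_i)\in\Theta^2$ of a bid and a guess. Treat every remaining action as opting out, with bid zero and no guess. Index agents cyclically. The auction mixes three mechanisms.

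- With probability $1-\varepsilon_1-\varepsilon_2$, the highest bidder $i$ is selected, with ties broken by index. His price is the larger of the second-highest bid and the guess $g_{i+1}$, if there is one. He buys if he participates and his bid is at least this price.
- With probability $\varepsilon_1$, a uniformly chosen agent faces a price drawn uniformly from $(0,v_m]$. He buys if his bid is at least the price.
- With probability $\varepsilon_2$, a uniformly chosen agent $i$ receives the item for free if $g_i=b_{i-1}$.

Fix an action profile $a$, and let agent $i$ deviate to $a_i^*=(\theta_i,\theta_{i-1})$. He does not lose in the first mechanism, where he faces a price independent of his own action. When chosen in the second, he gains $(\theta_i-b_i)^2/(2v_m)$. This is at least $c\,\mathbf 1\{b_i\ne\theta_i\}$ for a constant $c>0$ that depends only on $\Theta$. When chosen in the third, he gains
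$$\theta_i\bigl(\mathbf 1\{g_i\ne b_{i-1}\}-\mathbf 1\{b_{i-1}\ne\theta_{i-1}\}\bigr).$$
The sum of the $n$ unilateral gains is therefore at least
$$\frac1n\sum_i\Bigl[(\varepsilon_1c-\varepsilon_2v_m)\mathbf 1\{b_i\ne\theta_i\}+\varepsilon_2v_1\mathbf 1\{g_i\ne b_{i-1}\}\Bigr].$$

Choose positive $\varepsilon_1,\varepsilon_2$ with $\varepsilon_2v_m<\varepsilon_1c$ and $\varepsilon_1+\varepsilon_2\le\min\{\varepsilon,1\}$. The sum is then positive whenever $a\ne a^*$, and it is zero at $a^*$. Its expectation is nonpositive in any coarse correlated equilibrium. Such an equilibrium exists, so it is the point mass at $a^*$. At $a^*$ the first mechanism collects $\max_i\theta_i$. ∎

## B Revenue and rents (Theorem 2, parts 3 and 4)

### B.1 From play to questions

Fix $T$ and a strategy of the principal. Let $\omega$ consist of the random numbers of all players, together with a uniformly chosen guarded block. It is independent of $\theta$. Given $\omega$, play is a deterministic function of $\theta$.

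Each release asks a question "is $\theta_i=v_k$?". Order the questions by date, then by agent, then by $k$. There are at most $N=nm$ of them. Values affect play only through the answers, so the first $s$ answers determine both the next question and its quota.

Call the set of profiles that share given first $s$ answers a *cell*. It is a product set, with a singleton for each agent who has answered yes and an upper interval for each other agent. Suppose the next question concerns $i$ and $v_k$. Conditional on the cell and on $\theta_{-i}$, the value $\theta_i$ then has law $\pi_i(\cdot\mid\theta_i\ge v_k)$.

Let $f_i$ be agent $i$'s tariff and $\bar Z_i$ his last quota $Z_i^k$. Both depend on $(\theta,\omega)$. Set $\underline\pi=\min_{i,k}\pi_i(v_k)$ and $\lambda=\underline\pi/(1+\underline\pi)$.

### B.2 The revenue inequality

**Lemma B.1.** *Fix $\omega$. If $Y(\theta)\in\mathcal X$ and $Y_i\le\bar Z_i$ for all $i$ and $\theta$, then*
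$$\operatorname{Rev}^*(\pi)-\mathbb E\sum_if_i(Y_i)\ \ge\ \lambda^{N}\bigl(\operatorname{Rev}^*(\pi)-\mathbb E[\varphi(\theta)\cdot Y]\bigr)\ \ge\ 0.$$

*Proof.* Suppose agent $i$ has been asked $k$ of the first $s$ questions. Define
$$g_i^s(y)=\sum_{j\le k}v_j\bigl(y\wedge Z_i^j-y\wedge Z_i^{j-1}\bigr)+\varphi_i(\theta_i)\,(y-Z_i^k)_+.$$
For any $\mathcal X$-valued random vector $Y$ that is jointly distributed with $\theta$ and has finite support, let $J_s(Y)=\mathbb E\sum_ig_i^s(Y_i)$. Then $J_0(Y)=\mathbb E[\varphi(\theta)\cdot Y]\le\operatorname{Rev}^*(\pi)$. For the $Y$ in the statement, $J_N(Y)=\mathbb E\sum_if_i(Y_i)$.

We claim that for every $s$ and every such random vector $Y$ there is another, $Y^\uparrow$, with
$$(1+\underline\pi)\,J_{s+1}(Y)\le J_s(Y^\uparrow)+\underline\pi\,J_s(Y).\tag{6}$$

We construct $Y^\uparrow$ cell by cell. On cells with no further question, take $Y^\uparrow=Y$. Otherwise let the next question concern $i$ and $v_k$, and condition on the cell and on $\theta_{-i}$. Give the vector $Y^\uparrow$ the same conditional law as $Y$, but couple it with $\theta_i$ so that $Y_i^\uparrow$ and $\theta_i$ are comonotone.

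Write $\varphi=\varphi_i(\theta_i)$, and define the nondecreasing, nonnegative functions
$$h(y)=y\wedge Z_i^k-y\wedge Z_i^{k-1},\qquad e(y)=(y-Z_i^k)_+.$$
There is a function $H$ that does not depend on $\theta_i$ such that
$$\sum_jg_j^s(Y_j)=H(Y)+\varphi\,h(Y_i)+\varphi\,e(Y_i),\qquad
\sum_jg_j^{s+1}(Y_j)=H(Y)+v_k\,h(Y_i)+\varphi\,e(Y_i).$$
The rearrangement preserves $\mathbb E H$ and does not decrease $\mathbb E[\varphi e]$. By (1), $\mathbb E\varphi\ge v_k$. The conditional contributions therefore satisfy
$$J_s(Y^\uparrow)-J_{s+1}(Y)\ge\operatorname{Cov}(\varphi,h(Y_i^\uparrow)),\qquad
J_s(Y)-J_{s+1}(Y)\ge\operatorname{Cov}(\varphi,h(Y_i)).$$
To obtain (6), it remains to show that
$$\operatorname{Cov}(\varphi,h(Y_i^\uparrow))+\underline\pi\operatorname{Cov}(\varphi,h(Y_i))\ge0.\tag{7}$$

Each covariance is the integral over $(\sigma,\tau)$ of the covariance between the indicators of $\{\varphi>\sigma\}$ and $\{h>\tau\}$. Let these events have probabilities $a$ and $b$. If $a\in\{0,1\}$, the covariance is zero under both couplings. Otherwise $a\in[\underline\pi,1-\underline\pi]$. Under the comonotone coupling the events are nested, so the covariance is
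$$\min\{a(1-b),\,b(1-a)\}\ge\underline\pi\min\{b,1-b\}.$$
Under any coupling it is at least $-\min\{b,1-b\}$. This proves (7), and hence (6).

Let $\Delta_s=\operatorname{Rev}^*(\pi)-J_s$. If $\Delta_s\ge0$ for all random vectors, then (6) gives $\Delta_{s+1}(Y)\ge\lambda\Delta_s(Y)\ge0$ for all $Y$. Induction from $s=0$ completes the proof. ∎

### B.3 Completion of the proof

Let $(y_i,p_i)$ be agent $i$'s average outcome in the block chosen by $\omega$. Put $Y_i=y_i\wedge\bar Z_i$ if (5) holds, and $Y_i=0$ otherwise. Convexity and downward closure give $Y\in\mathcal X$.

Guarded blocks cover all but $o(T)$ periods. Each agent fails (5) at most once, since his outcome is $\mathbf 0$ afterwards. Hence, uniformly over the principal's strategies,
$$\text{revenue}\le\mathbb E\sum_if_i(Y_i)+o(1),\qquad
\bar u_{i,T}(\theta)\ge\mathbb E_\omega[\theta_iY_i-f_i(Y_i)]-o(1).\tag{8}$$
Averaging Lemma B.1 over $\omega$ gives the revenue ceiling.

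Now suppose revenue tends to $\operatorname{Rev}^*(\pi)$. The lemma gives $\mathbb E[\varphi(\theta)\cdot Y]\to\operatorname{Rev}^*(\pi)$. By (2), full support, and compactness of $\mathcal X$, for every $\theta$ the distance from $Y(\theta,\omega)$ to the set of maximizers tends to zero in probability. Thus
$$\mathbb E_\omega\bigl(\underline y_i(\theta)-Y_i(\theta,\omega)\bigr)_+\to0\qquad\text{for every }\theta.\tag{9}$$

Fix $\theta$ with $\theta_i=v_k$, and let $\theta^j=(v_j,\theta_{-i})$ for $j<k$. The runs at $\theta$ and $\theta^j$ coincide until $Z_i^j$ has been set. Therefore $Z_i^j(\theta,\omega)=Z_i^j(\theta^j,\omega)\ge Y_i(\theta^j,\omega)$. Summation by parts in (4) gives
$$v_kY_i-f_i(Y_i)=\sum_{j<k}(v_{j+1}-v_j)\,(Y_i\wedge Z_i^j)
\ge\sum_{j<k}(v_{j+1}-v_j)\,\bigl(Y_i(\theta,\omega)\wedge Y_i(\theta^j,\omega)\bigr).$$
Since $\underline y_i(\theta)\ge\underline y_i(\theta^j)$, (8) and (9) yield (3). This proves part 3.

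In a position market, consider the auction that assigns positions in order of $\varphi_i(b_i)$, breaks ties by a fixed priority, and excludes nonpositive scores. Use the payments of Section 4.1, and treat non-bids as opting out. This auction is optimal, strategy-proof, and ranked. By Proposition 1 and part 2, both proved below, running it in every period earns $\operatorname{Rev}^*(\pi)-o(1)$. Hence $V_T(\pi)\to\operatorname{Rev}^*(\pi)$, and part 4 follows from part 3. ∎

## C Learning (Proposition 1 and Theorem 2, parts 1 and 2)

### C.1 Preliminaries

*Proof of Proposition 1.* Among the agents with $|S_i|\ge2$, take the one whose floor ranks lowest. The others in this group rank above his floor at all their bids in $S$, and all remaining bids are fixed. He therefore satisfies (R1). ∎

Fix an auction. Call an agent *isolated* if his mean outcome does not depend on his rivals' actions. Let $\mathcal E$ be the event on which the following hold.

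- In every complete block, each agent's average outcome is within $O(T^{-1/4}\sqrt\ell)$ of the average of $o_i(a_t)$ over that block, where $a_t$ is the action profile in period $t$.
- In each of the first $\ell+1$ epochs, every combination of the actions being probed is drawn in some block.
- For each isolated agent in Phase 2a, every mean of an action's first $s$ recorded payoffs is within $\rho_s$ of that action's expected payoff.

By the Azuma–Hoeffding inequality and a union bound, the first and third conditions fail with probability $O(1/T)$. The second fails with probability at most $(\ell+1)|\mathcal A|^n\exp(-\ell^2/|\mathcal A|^n)$. Hence $\Pr(\mathcal E)=1-O(1/T)$, uniformly over auctions. We work on $\mathcal E$ throughout.

The next lemma will show that the guard is not triggered.

**Lemma C.1.** *Let $o_0=\mathbf 0$ and $o_j=(x_j,p_j)$ for $1\le j\le k$, and let $\varepsilon\ge0$. Suppose $Z^j=\max\{Z^{j-1},x_j\}$ for $j<k$, and $x_k\le Z^k$. Suppose also that each $o_j$ either equals $\mathbf 0$ or satisfies $u_{v_j}(o_j)\ge u_{v_j}(o_l)-\varepsilon$ for all $l<j$. Then $p_k\le f(x_k)+k\varepsilon$.*

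*Proof.* We show by induction that $p_j\le f(x_j)+j\varepsilon$. This is clear if $o_j=\mathbf 0$. Otherwise choose $l<j$ with $x_l=Z^{j-1}$. Then
$$p_j\le f(Z^{j-1})+v_j(x_j-Z^{j-1})+j\varepsilon\le f(x_j)+j\varepsilon.$$
The last step holds because $f$ has slope $v_j$ on $[Z^{j-1},Z^j]$ and smaller slopes to the left. ∎

### C.2 Isolated agents

An isolated agent enters Phase 2a. If his value is $v_k$, then $D_k$ contains all his optimal actions, since estimation errors are $o(\eta)$.

His average outcome in a guarded block is within $o(\eta)$ of a convex combination $o_k$ of the $\hat o(a)$, $a\in D_k$. For $j<k$, let $o_j$ be an entry $\hat o(a)$, $a\in D_j$, with the largest allocation. Lemma C.1 applies with $\varepsilon=\eta$. Since $f$ is $v_m$-Lipschitz and $m\eta=o(\sqrt\eta)$, he always passes (5).

Optimal actions are never eliminated. An action with payoff gap $\Delta>0$ is eliminated once $4\rho_s<\Delta$, so it is played $O(\ell^2/\Delta^2)$ times. Its total cost is at most $\min\{\Delta T,O(\ell^2/\Delta)\}=O(\ell\sqrt T)$. Phase 1 costs $O(\ell^2\sqrt T)$, and the complement of $\mathcal E$ costs $O(1)$ in expectation. These bounds are uniform over auctions, and a lone agent is isolated. This proves part 1.

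In a strategy-proof auction, an isolated agent never eliminates his truthful bid. He therefore plays it in a fraction $1-O(1/\ell)$ of every complete block after Phase 1.

### C.3 The ascent

Call an auction *standard* if, on bid profiles, $x_i$ is nondecreasing in $b_i$ and $p_i\le b_ix_i$. Strategy-proof, pay-as-bid, and GSP auctions are standard. In a standard auction, a zero allocation implies the outcome $\mathbf 0$, and a bid no higher than one's value has nonnegative payoff.

**Lemma C.2.** *Consider a standard ascending auction that is strategy-proof or has no isolated agent. At every $\theta$, the agents settle on a bid profile $b\le\theta$ with the following properties.*

*(i) No agent gains by bidding less or opting out.*

*(ii) If $b_i<\theta_i$, there are rival bids $b'_{-i}$ with $o_i(b_i,b'_{-i})=o_i(b)$ and $u_{\theta_i}(o_i(b_i^+,b'_{-i}))<u_{\theta_i}(o_i(b))$.*

*Proof.* **The tests become exact.** For large $T$, precisely the isolated agents enter Phase 2a. Describe each later epoch by a state $S$. Here $S_i$ is the set being probed, or the agent's final bid if he has stopped, or $\{\theta_i\}$ if he is isolated.

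By Section C.2 and the definition of $\mathcal E$, each observed set $\hat O(b)$ is within Hausdorff distance $O(1/\ell)=o(\eta)$ of $O_i(b,S)$. There are finitely many mean outcomes, and $\eta\to0$. For large $T$, every test in Phase 2b thus agrees with the exact test that uses $O_i(b,S)$ and zero tolerance. The sequence of states is then determined by $\theta$, and the quotas are within $o(\eta)$ of their exact values.

**The ascent ends.** An isolated agent always satisfies (R1), so his set can be reduced to $\{\theta_i\}$ by moves. Readiness survives when rivals' sets shrink, so simultaneous moves can be made one at a time. Every state of the run is therefore reachable. Since the auction is ascending, someone moves in each epoch until a single profile $b$ remains. This takes at most $n(m-1)<\ell$ epochs.

**Continuing never hurts.** Let $i$ be ready at $S$, with floor $\beta$. We claim that the continuing values form an upper set, and that each of them satisfies
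$$u_v(o_i(\beta^+,b'_{-i}))\ge u_v(o_i(\beta,b'_{-i}))\qquad\text{for all }b'_{-i}\in S_{-i}.\tag{10}$$

Under (R1), a value $v\ge\beta^+$ continues exactly when (10) holds. Monotonicity of the allocation preserves (10) as $v$ rises.

If only (R2) holds, then $O_i(\beta,S)=\{\mathbf 0,o\}$ for some $o$, and higher bids also yield $\mathbf 0$ or $o$. Every $v\ge\beta^+$ has $w_v(\beta)=0\le w_v(\beta^+)$, so it continues. Monotonicity and $u_v(o)\ge0$ give (10). This proves the claim.

It follows that an agent raises his floor exactly when his value continues, so $b\le\theta$. The final profile lies in every earlier state, so (10) gives (i). For isolated agents, (i) follows from strategy-proofness. An agent who stops below his value must do so under (R1), with (10) failing. This gives (ii).

**The guard passes.** Consider a non-isolated agent with value $v_k$, and let $\beta_j$ be the floor at which $v_j$ was released. For $j<k$, let $o_j$ be the outcome with the largest allocation in $O_i(\beta_j,S)$ at that time. Let $o_k=o_i(b)$. With exact quotas, these outcomes satisfy the conditions on $Z^1,\dots,Z^k$ in Lemma C.1.

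Suppose $o_j\ne\mathbf 0$. Write $o_j=o_i(\beta_j,b'_{-i})$, where $b'_{-i}$ is possible in every state up to the release of $v_j$. Since $\beta_j\le v_j$, we have $u_{v_j}(o_j)\ge0$. Now take $1\le l<j$. If (R1) held when $v_l$ was released, then $o_l=o_i(\beta_l,b'_{-i})$. The value $v_j$ continued at every floor below $\beta_j$, so (10) gives $u_{v_j}(o_j)\ge u_{v_j}(o_l)$. If only (R2) held, then $o_j=o_l$.

Lemma C.1 therefore applies with $\varepsilon=0$. The actual quotas and block averages differ from their exact values by $o(\eta)$, and (4) is Lipschitz in both. Hence (5) holds in every guarded block. ∎

### C.4 Equilibrium

**Strategy-proof auctions.** The bid $b_i^+$ is at least as good as $b_i$ for the value $b_i^+$. By monotonicity of the allocation, the same is true for all higher values. Property (ii) therefore forces $b=\theta$.

**The other two formats.** No agent is isolated, because the bid $v_{m-1}$ receives $\alpha_1$ when rivals opt out and $\alpha_n$ when they all bid $v_m$. Lemma C.2 applies, and only upward deviations remain to be checked.

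By (ii), an agent who receives nothing bids his value. A higher bid can win only at a unit price at least that value, so he cannot gain. In a pay-as-bid auction, a winner who raises his bid only pays more. Thus $b$ is a Nash equilibrium in that format.

For GSP, label the agents with positive allocations by rank. Let $q_t$ be the unit price at rank $t$, and let $U_t(v)=\alpha_t(v-q_t)$. For each such $t\ge2$ we have $q_{t-1}=b_t$, and we claim that
$$U_{t-1}(\theta_t)\le U_t(\theta_t)+\delta.\tag{11}$$
If $b_t=\theta_t$, the left side is zero. Otherwise (ii) supplies rival bids at which $b_t$ has rank $t$ and $b_t^+$ yields a different outcome, hence a better rank. Then $U_t(\theta_t)>\alpha_{t-1}(\theta_t-b_t^+)$, which gives (11).

Next we show that
$$\theta_t\le\theta_{t-1}+2\delta/\gamma.\tag{12}$$
If $b_t-q_t>\delta$, some bid lies strictly between $q_t$ and $b_t$, and agent $t-1$ could use it to obtain rank $t$. By (i), $U_{t-1}(\theta_{t-1})\ge U_t(\theta_{t-1})$. Combining this with (11) gives $(\alpha_{t-1}-\alpha_t)(\theta_t-\theta_{t-1})\le\delta$. If instead $b_t-q_t\le\delta$, then (11) gives $(\alpha_{t-1}-\alpha_t)(\theta_t-b_t)\le2\delta$, and $b_t\le b_{t-1}\le\theta_{t-1}$. In both cases (12) follows.

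An agent who moves from rank $t$ to rank $t'<t$ pays $b_{t'}\ge q_{t'}$ per unit. By (11) and (12), his gain is at most
$$\sum_{j=t'+1}^{t}\bigl[U_{j-1}(\theta_t)-U_j(\theta_t)\bigr]
\le\sum_{j=t'+1}^{t}\bigl[\delta+(\alpha_{j-1}-\alpha_j)(\theta_t-\theta_j)\bigr]
\le n\delta+\frac{2n\delta}{\gamma}\le\frac{3n\delta}{\gamma}.$$
This proves part 2. ∎

## D The characterization (Theorem 3)

Theorem 2 gives $1\Rightarrow2$. It also shows that Guarded Ascent is safe, so $2\Rightarrow3$ with $\mu=M$. Suppose now that statement 3 holds and that $M$ is not ascending. We show that some $\mathcal L_i$ is not safe.

**Step 1: a blocked state.** There is a reachable state $S$, other than a single profile, in which no one is ready. For any state, let $Q_i$ be the set of finite prices $t_i(b_{-i})$ with $b_{-i}\in S_{-i}$. When $|S_i|\ge2$, condition (R2) holds exactly if $|Q_i|\le1$.

In every reachable state, $|S_i|\ge2$ and $|Q_i|\ge2$ imply $\min S_i\le\min Q_i$. This holds initially, and rivals' moves only shrink $Q_i$. If $i$ himself moves while $|Q_i|\ge2$, then (R1) must hold. That requires $\min S_i<\min Q_i$, so the inequality survives the move.

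Hence, in the blocked state, every agent with $|S_i|\ge2$ has two possible prices $q<q'$ in $S_i$, with $q=\min S_i$.

**Step 2: priors under which any information is valuable.** For such an agent, let $d(v)=q'\mathbf 1\{v\ge q'\}-q$. This is the gain from charging $q'$ instead of $q$ to a value $v\in S_i$.

Let $\nu^0$ put mass $q/q'$ on $q'$ and the rest on $q$. For each other $v\in S_i$, obtain $\nu^v$ from $\nu^0$ by moving a small mass $\zeta$ to $v$. The mass comes from $q$ if $v<q'$, and from $q'$ if $v>q'$. For small $\zeta$, both $q$ and $q'$ are optimal posted prices under each of these priors, with revenue $q$. Call this family $\Pi$. It has at most $m$ members.

For $L:S_i\to\mathbb R$, define $G_\nu(L)=\sum_v\nu(v)L(v)d(v)$. Then
$$G_{\nu^0}(L)=q(1-q/q')\,\bigl(L(q')-L(q)\bigr).$$
Also, $G_{\nu^v}(L)-G_{\nu^0}(L)$ equals $\zeta d(v)$ times either $L(v)-L(q)$ or $L(v)-L(q')$. Since $d$ never vanishes, there is $\kappa>0$ such that
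$$\sum_{\nu\in\Pi}|G_\nu(L)|\ge\kappa\,(\max L-\min L)\qquad\text{for all }L.\tag{13}$$
There are finitely many pairs $(q,q')$, so $\kappa$ can be chosen to depend only on $\Theta$. Set
$$\varepsilon_0=\min\Bigl\{\frac13,\ \frac{\kappa\,2^{-n}}{8nm}\Bigr\}.$$

**Step 3: someone reveals first.** Draw the $T$ mechanisms from $\mu$ in advance. All sums over histories below are taken given these draws and then averaged over them. List the actions by period, and by agent within each period. An initial segment $z$ of this list has probability
$$\Pr\nolimits_\theta(z)=\prod_jL_j(z,\theta_j),$$
where $L_j(z,v)$ is the product of the probabilities that $\mathcal L_j(v,T)$ assigns to $j$'s actions in $z$.

Say that $j$ is *exposed* at $z$ if
$$\max_{v\in S_j}L_j(z,v)>2\min_{v\in S_j}L_j(z,v).$$
Each action changes only one factor, so the first exposed agent is unique. He necessarily has $|S_j|\ge2$.

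By Step 1, there are profiles $\theta^*,\theta^\circ\in S$ at which $M$ gives some agent the allocations one and zero, respectively. Since $\varepsilon_0<1/2$, every complete history misses at least one of these two target outcomes by more than $\varepsilon_0$. On histories in which no one is ever exposed, $\Pr_{\theta^*}\le2^n\Pr_{\theta^\circ}$. Statement 3 therefore implies that such histories have vanishing probability under $\theta^*$.

Consequently there is an agent $i$ who, for infinitely many $T$, is exposed first with $\Pr_{\theta^*}$-probability at least $1/(2n)$. Let $\mathcal Z$ be the set of segments that end at the moment this happens. No member of $\mathcal Z$ extends another. For $\tau\in S_{-i}$, let $W_\tau(z)=\prod_{j\ne i}L_j(z,\tau_j)$. No rival is exposed at $z\in\mathcal Z$, so
$$W_\tau(z)\le2^{n-1}W_{\tau'}(z)\qquad\text{for all }\tau,\tau'\in S_{-i}.\tag{14}$$

**Step 4: exploiting him.** Choose $\tau,\tau'\in S_{-i}$ with $t_i(\tau)=q$ and $t_i(\tau')=q'$. Fix $\nu\in\Pi$, and write $G_\nu(z)=G_\nu(L_i(z,\cdot))$.

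A principal who faces agent $i$ alone can simulate $\mu$ and the other algorithms. At the start of each period she draws the simulation's random numbers. She then assigns to each action of $i$ the outcome that the simulation would produce. Consider two strategies.

- **A.** Simulate rivals with values $\tau$. On reaching $z\in\mathcal Z$ with $G_\nu(z)>0$, continue from $z$ with values $\tau'$.
- **B.** Simulate rivals with values $\tau'$. On reaching $z\in\mathcal Z$ with $G_\nu(z)<0$, continue from $z$ with values $\tau$.

Consider strategy A against a value $v\in S_i$. A complete history without a switch has the same probability as under $\Pr_{(v,\tau)}$. By (14), a history with a switch has at most $2^{n-1}$ times its probability under $\Pr_{(v,\tau')}$. By statement 3, outside an event of vanishing probability, the average payment is at least $q-\varepsilon_0$ without a switch and at least $q+d(v)-\varepsilon_0$ with one. The segment $z\in\mathcal Z$ is reached with probability $W_\tau(z)L_i(z,v)$. Under $\nu$, strategy A thus earns at least
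$$q+\sum_{z\in\mathcal Z}W_\tau(z)\,(G_\nu(z))_+-\varepsilon_0-o(1).$$
Since $q'$ also earns $q$ under $\nu$, the same argument shows that strategy B earns at least
$$q+\sum_{z\in\mathcal Z}W_{\tau'}(z)\,(-G_\nu(z))_+-\varepsilon_0-o(1).$$

Add these sums over both strategies and all $\nu\in\Pi$. Exposure gives $\max L_i-\min L_i\ge L_i(z,\theta_i^*)/2$ at each $z\in\mathcal Z$. By (13) and (14), the total is at least
$$\kappa\,2^{-n}\sum_{z\in\mathcal Z}\Pr\nolimits_{\theta^*}(z)\ \ge\ \frac{\kappa\,2^{-n}}{2n}.$$
There are at most $2m$ sums, so one of them is at least $2\varepsilon_0$ for infinitely many $T$. For the corresponding prior $\nu$,
$$\limsup_TV_T(\nu)\ge q+\varepsilon_0=\operatorname{Rev}^*(\nu)+\varepsilon_0.$$
Both $V_T$ and $\operatorname{Rev}^*$ are Lipschitz in the prior, uniformly in $T$. The ceiling therefore also fails at a nearby full-support prior, so $\mathcal L_i$ is not safe. ∎
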